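# The Rees Algebra of a general rational plane curve of given class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the bigraded Hilbert function of the Rees Algebra of a general rational plane curve of degree $d$ and class $\mu\ge3$, for all $d$ and $\mu$, in characteristic zero. For $1\le i\le\mu-2$, a moving curve of bidegree $(i,j)$ follows the parameterization exactly when $(i+1)(j+3)>2d$. We also find the number of minimal generators of the moving curve ideal in every bidegree when $d\ge\mu^3$, and already when $d\ge\mu(\mu-1)$ if $\mu$ is even.

## 1. Rational plane curves of a given class

Let $\mathbb K$ be an algebraically closed field of characteristic zero. Set $R=\mathbb K[T_1,T_2]$, $S=\mathbb K[X,Y,Z]$ and $\underline X=(X,Y,Z)$. A triple $u$ of forms of degree $d$ in $R$ with no common factor defines a map $\mathbb P^1\to\mathbb P^2$. A *moving curve* of bidegree $(i,j)$ is an element $G\in R_i\otimes S_j$, and it *follows* $u$ if $G(T,u(T))=0$. The moving curves following $u$ span a bigraded ideal $\mathcal K\subset R\otimes S$. The quotient by $\mathcal K$ is the Rees Algebra of the ideal $I\subset R$ generated by the entries of $u$. Moving curves were introduced for implicitization in [SC], and the problem of finding minimal generators of $\mathcal K$ was put forward by Cox [Cox]. See [DA2] for a survey.

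The moving lines following $u$ form a free $R$-module, with a basis $p,q$ of $T$-degrees $\mu\le d-\mu$. The integer $\mu$ is the *class* of $u$, and the parameterizations of fixed degree and class form an irreducible variety [CSC].

Progress on Cox's problem has largely been made one class at a time. The case $\mu=1$ is treated in [CHW, Bus, CD1], and the case $\mu=2$ in [Bus, CD3, KPU]. For larger $\mu$, complete answers are available for special families: sextics [KPU], monomial curves [CD4], and the curves parameterizable by conics of Cortadellas and D'Andrea [CD2], which were our starting point.

The closest general result is due to Madsen [Mad]; see also [KPU, CCD]. He finds the minimal generators of $T$-degree at least $\mu$, and a generating set, usually not minimal, in $T$-degree $\mu-1$. These methods work on the ruled surface $p=0$. They stop at $T$-degree $\mu-1$, because below it a form on that surface need not come from $R\otimes S$.

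The bidegrees of the generators are not determined by $d$ and $\mu$, so we ask about the general member of each class:

- How many moving curves of each bidegree follow it?
- How many of them are minimal generators of $\mathcal K$?

Theorem 5.1 answers the first question for all $3\le\mu\le d/2$. Write $a_+=\max(a,0)$ and
$$\delta(i,j)=(i+1)(j+3)-2d .$$
The new part of the answer is
$$\dim\mathcal K_{i,j}=\tfrac j2\,\delta(i,j)_+\qquad(1\le i\le\mu-2).$$
Thus the region where moving curves exist is bounded by a hyperbola, which does not depend on $\mu$ until $i$ reaches $\mu-1$. The case $i=1$ corresponds to the classical adjoint pencils, see [Bus].

Theorem 6.1 answers the second question for every $\mu\ge3$ and $d\ge\mu^3$, and for $d\ge\mu(\mu-1)$ if $\mu$ is even. The parity of $\mu$ matters. If $\mu$ is even, the generators of $T$-degree $\mu-1$ lie in at most two bidegrees. If it is odd, they can spread over many.

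The proofs use reducible curves in the flag variety, where degeneration keeps track of both $d$ and $\mu$. Attaching tails and modifying bundles at the nodes is a standard technique, see [HH, ALY, Ran], and we set it up in Section 2. Section 3 deals with the surface $p=0$, which is enough when $i$ is odd. For even $i$ we need a degeneration to three curves parameterizable by lines, studied in Section 4. The main theorems are proved in Sections 5 and 6, and Section 7 records what remains open.

## 2. Moving curves and curves of flags

Let $\mathbb F$ be the variety of pairs $(x,\ell)$, where $x$ is a point of a line $\ell\subset\mathbb P^2$. A *flag curve of type* $(d,\mu)$ is a morphism $(u,p):\mathbb P^1\to\mathbb F$ whose components have degrees $d,\mu\ge0$. So $p$ is a moving line that follows $u$. Put
$$\mathcal E=(S_1\otimes\mathcal O)/p\,\mathcal O(-\mu).$$
This is a globally generated bundle of rank two and degree $\mu$, with fibers $H^0(\ell,\mathcal O(1))$. A bundle on $\mathbb P^1$ is *balanced* if the degrees of its summands differ by at most one, or equivalently if $h^0=\chi_+$ for all its twists. For general $p$ the bundle $\mathcal E$ is balanced, as one sees by taking the cross product of two general triples of degrees $\lfloor\mu/2\rfloor$ and $\lceil\mu/2\rceil$.

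Given $p$, the map $u$ is a nowhere vanishing section of $\mathcal E^\vee(d)$. If $d\ge\mu$ this bundle has no $H^1$, so flag curves of type $(d,\mu)$ form an irreducible variety. If $\mu\le d/2$, a dense open subset of it maps onto the parameterizations of degree $d$ and class $\mu$. We may therefore work with a general flag curve. By generic freeness, the Hilbert function and Betti numbers of $\mathcal K$ are constant on a dense open set, so we may also treat one bidegree at a time.

Write $\Omega=\Omega_{\mathbb P^2}$. A section of $\Omega(j+1)$ is a triple $\sigma$ of forms of degree $j$ with $\sigma\cdot\underline X=0$. For $j\ge1$, let $M_j$ and $N_j$ be the bundles on $\mathbb F$ with fibers
$$H^0(\mathbb P^2,\mathcal I_x(j))\quad\text{and}\quad H^0(\mathbb P^2,\mathcal I_x\otimes\Omega(j+1)).$$
We use the same names for their pullbacks to a curve. There is an exact sequence
$$0\to N_j\to S_1\otimes M_j\to M_{j+1}\to0 .$$
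Let $\lambda_{i,j}:S_1\otimes\mathcal K_{i,j}\to\mathcal K_{i,j+1}$ be the multiplication map. On a flag curve we have
$$H^0(M_j(i))=\mathcal K_{i,j},\qquad H^0(N_j(i))=\ker\lambda_{i,j},$$
and, with $\delta=\delta(i,j)$,
$$\chi(M_j(i))=\frac{j\delta}2,\qquad \chi(N_j(i))=\frac{(2j-1)\delta-(i+1)(j+1)}2. \tag{1}$$

Next set
$$\mathcal G_j=\ker\big(S_1\otimes\operatorname{Sym}^{j-1}\mathcal E\to\operatorname{Sym}^j\mathcal E\big).$$
This bundle depends only on $p$. It has fibers $H^0(\ell,\Omega(j)|_\ell)$, rank $2j-1$ and degree $\mu j(j-2)$. The linear forms on $\ell$ vanishing at $x$ form the subbundle $\mathcal O(\mu-d)\subset\mathcal E$. Since $H^1(\Omega(j))=0$, restriction to $\ell$ gives exact sequences
$$\begin{gathered}
0\to S_{j-1}\otimes\mathcal O(-\mu)\to M_j\to\operatorname{Sym}^{j-1}\mathcal E\,(\mu-d)\to0,\\
0\to H^0(\Omega(j))\otimes\mathcal O(-\mu)\to N_j\to\mathcal G_j(\mu-d)\to0 .
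\end{gathered}\tag{2}$$
Taking cohomology gives the following description, which underlies [Mad].

**Lemma 2.1.** *For $i\ge\mu-1$ we have $(\mathcal K/\langle p\rangle)_{i,j}=H^0(\operatorname{Sym}^{j-1}\mathcal E\,(i+\mu-d))$. Moreover, $\ker\lambda_{\mu-1,j}=H^0(\mathcal G_j(2\mu-1-d))$.*

A *comb* $\Gamma$ is a copy of $\mathbb P^1$, the *handle*, with further copies, the *tails*, attached at distinct points. It is the special fiber of the surface $\mathcal X$ obtained by blowing up those points in $\mathbb P^1_{\mathbb K[[\varepsilon]]}$. Every line bundle $L$ on $\Gamma$ extends to $\mathcal X$.

**Lemma 2.2.** *Let $f:\Gamma\to W$ be a morphism to a smooth projective variety with $H^1(f^*T_W)=0$; this is automatic if $W$ is homogeneous. Then $f$ extends to $\mathcal X$. For any bundle $\mathcal V$ on $W$, the restriction $f_\eta$ to the generic fiber satisfies*
$$h^0\big(f_\eta^*\mathcal V(\deg L)\big)\le h^0(\Gamma,f^*\mathcal V\otimes L).$$

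*Proof.* The vanishing of $H^1$ makes the relative Hom scheme smooth over $\mathbb K[[\varepsilon]]$ at $f$ [Kol, II.1.7]. So $f$ extends, and the inequality is semicontinuity. ∎

We call $f_\eta$ a *smoothing* of $f$. It is defined over $\mathbb K((\varepsilon))$. By semicontinuity, upper bounds for $f_\eta$ hold for the general member of any irreducible family containing it.

**Corollary 2.3.** *Let $\mu'\le\mu\le d$. The numbers $h^0(M_j(i))$ and $h^0(N_j(i))$ for a general flag curve of type $(d,\mu)$ are at most those for any flag curve of type $(d,\mu')$.*

*Proof.* Attach $\mu-\mu'$ tails on which $x$ is constant and $\ell$ runs through the pencil of lines through $x$. Both bundles are trivial on these tails, so the spaces of sections do not change. Now smooth. ∎

This is a form of the specialization between classes proved in [DA1].

## 3. Syzygies along a moving line

In this section $j\ge2$, and a moving line is regarded as a map to the dual plane. For a line $\ell$ put $U=H^0(\ell,\Omega(j)|_\ell)$. A triple $v$ of linear forms on $\ell$ defines a map
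$$\iota_v:U\to H^0(\ell,\mathcal O(j)),\qquad \sigma\mapsto\sigma\cdot v .$$
For general $v$ it is surjective. Indeed, $\iota_v(\underline X\times h)=h\cdot(v\times\underline X)$, and the entries of $v\times\underline X$ span the quadrics on $\ell$.

**Lemma 3.1.**

(a) *For general $v$ there is a moving line of degree $2$ with value $\ell$ at $t=0$, for which evaluation at $0$ identifies $H^0(\mathcal G_j(1-j))$ with $\ker\iota_v$.*

(b) *Fix finitely many subspaces of $U$. There is a subspace $\Lambda\subset U$ of codimension $3$ meeting each given $V$ in dimension $(\dim V-3)_+$, and a moving line of degree $4$ with value $\ell$ at $t=0$, for which evaluation at $0$ embeds $H^0(\mathcal G_j(3-2j))$ in $\Lambda$.*

*Proof.* A nowhere vanishing triple $F$ of bidegree $(1,c)$ on $\ell\times\mathbb P^1$ sweeps out a moving line of degree $2c$ with $\mathcal E=\mathcal O(c)^2$. The space $H^0(\mathcal G_j(a-c(j-1)))$ consists of the triples $\sigma$ of bidegree $(j-1,a)$ with $\sigma\cdot F=0$. Taking $F=\underline X+tv$ and $a=0$ gives (a).

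For (b), take $F=\underline X+tv+t^2v'$ with $v,v'$ general, and $a=1$. Write $\sigma=\sigma_0+t\sigma_1$. If $\sigma_0=0$, then $\sigma_1$ is orthogonal to $\underline X,v,v'$ and so vanishes. Hence evaluation is injective.

Triples of linear forms modulo $\underline X$ are the sections of $T_{\mathbb P^2}|_\ell=\mathcal O(1)\oplus\mathcal O(2)$. They embed the surface of pairs $(\xi,[\omega])$, with $\xi\in\ell$ and $\omega\cdot\underline X(\xi)=0$, as a cubic scroll in $\mathbb P^4$. The plane $v=v'=0$ meets the scroll in three points $(\xi_k,[\omega_k])$. These are three general points of the scroll, since three general points span a general plane.

The vector $F(\xi_k,t)$ lies in the two-dimensional space $\omega_k^\perp$ and never vanishes. Its two coordinates in that space are therefore coprime quadrics in $t$, and they have no syzygy of degree one. It follows that $\sigma_0(\xi_k)\in\mathbb K\omega_k$ for $k=1,2,3$. Let $\Lambda$ be defined by these three linear conditions. A nonzero element of $U$ fails the condition at a general point of the scroll, so $\Lambda$ meets the given subspaces as claimed. ∎

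Let $\mathcal F\subset\mathcal G_j$ be a subsheaf of finite colength on some moving line, and set $h(n)=h^0(\mathcal F(n))$. Consider the property
$$h(n-1)>0\ \Longrightarrow\ h(n)-h(n-1)\ge3. \tag{$*$}$$
It holds if $\mathcal F$ is balanced, because the rank is at least $3$.

**Lemma 3.2.** *Assume $(*)$ and let $r\ge0$. One can attach $r$ tails of degree $4$ so that the following holds for every $n$. If $\mathcal G_j$ is twisted by degree $n$ on the handle and $3-2j$ on each tail, its sections that lie in $\mathcal F(n)$ on the handle form a space of dimension at most $(h(n)-3r)_+$.*

*Proof.* Choose a point where $\mathcal F=\mathcal G_j$. The images of the spaces $H^0(\mathcal F(n))$ in the fiber there are finitely many subspaces, of dimensions $h(n)-h(n-1)$. Attach the tail given by Lemma 3.1(b). The sections on the comb inject into $H^0(\mathcal F'(n))$, where $\mathcal F'\subset\mathcal F$ consists of the sections with value in $\Lambda$. By $(*)$,
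$$h^0(\mathcal F'(n))=h(n)-\min\{3,\ h(n)-h(n-1)\}=(h(n)-3)_+ .$$
This function again satisfies $(*)$, so we can repeat the step. ∎

**Proposition 3.3.** *Let $V\subset U$ be a subspace on which some $\iota_v$ has maximal rank. For a general moving line of even degree with value $\ell$ at $t=0$, the subsheaf $\mathcal G_j^V\subset\mathcal G_j$ of sections with value in $V$ at $0$ is balanced. In particular, $\mathcal G_j$ is balanced.*

*Proof.* In degree $0$, the sheaf $\mathcal G_j^V$ is a sum of copies of $\mathcal O$ and $\mathcal O(-1)$.

In degree $2$, use Lemma 3.1(a). It gives $H^0(\mathcal G_j(-j))=0$ and $h^0(\mathcal G_j(1-j))=j-2=\chi$. Since $\mathcal G_j(-1)\subset\mathcal G_j^V\subset\mathcal G_j$, the only twist left to check is $1-j$. There
$$h^0(\mathcal G_j^V(1-j))=\dim(V\cap\ker\iota_v)=(\dim V-j-1)_+=\chi_+ .$$

In higher degree, apply Lemma 3.2 to one of these two cases and smooth. After a change of coordinates over $\mathbb K[[\varepsilon]]$, the line at $t=0$ stays equal to $\ell$. Then $\mathcal G_j^V$ is a bundle on $\mathcal X$ and semicontinuity applies. Each tail changes $\chi$ by $4j(j-2)+(2j-1)(3-2j)=-3$. Hence $h^0\le\chi_+$ for every twist on the smoothing. ∎

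For $V=U$ this is a maximal rank statement for three general forms of bidegree $(1,c)$ on $\mathbb P^1\times\mathbb P^1$, of the kind studied in [BDS].

In odd degree $\mu=2c+1$ the bundle $\mathcal G_j$ need not be balanced. Define
$$\chi_m=\mu m(m-2)+(2m-1)\big(n+1+(j-m)(c+1)\big),\qquad
\kappa_\mu(j,n)=\max\{0,\chi_2,\dots,\chi_j\}, \tag{3}$$
and set $\kappa_\mu(j,n)=0$ for $j\le1$.

**Proposition 3.4.** *For a general moving line of odd degree $\mu$, we have $h^0(\mathcal G_j(n))=\kappa_\mu(j,n)$ for all $n$.*

*Proof.* Let $w:\mathcal O(c+1)\to\mathcal E$ be the inclusion of the larger summand. Multiplication by $w^{j-m}$ embeds $\mathcal G_m(n+(j-m)(c+1))$ in $\mathcal G_j(n)$. This subbundle has Euler characteristic $\chi_m$, so $h^0\ge\kappa_\mu$.

Suppose $\mu=1$. All the lines pass through a point $Q$, which is the zero of $w$. The bundle $\mathcal G_2$ is trivial, being spanned by the Koszul syzygies. Evaluation at $Q$ gives $\mathcal G_m/w\,\mathcal G_{m-1}(1)\cong\mathcal O^2$ for $m\ge3$. So the subbundles above filter $\mathcal G_j$ with successive quotients
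$$\mathcal O(j-2)^3,\ \mathcal O(j-3)^2,\ \dots,\ \mathcal O^2 .$$
If $n<2-j$, then $\mathcal G_j(n)$ has no sections. Otherwise all its sections lie in the subbundle with $m=\min(j,j+n)$, which is globally generated. Thus $h^0=\chi_m$, and the formula holds.

For $\mu=3$, attach the tail of Lemma 3.1(a) to the previous curve. Let $\mathcal F$ be the subsheaf on the handle of sections with value in $\ker\iota_v$ at the node. The map $\iota_v$ has rank $m+1$ on $w^{j-m}H^0(\ell,\Omega(m)|_\ell)$. So $h^0(\mathcal F(n))$ is $0$ or $\chi_m-(m+1)$, according to the two cases above. On the other hand, replacing $(\mu,n)$ by $(\mu+2,n+1-j)$ lowers $\chi_m$ by exactly $m+1$. Hence $h^0(\mathcal F(n))\le\kappa_3(j,n+1-j)$. Smoothing and using the lower bound, we obtain equality here, as well as the formula for $\mu=3$.

The function $n\mapsto\kappa_\mu(j,n)$ satisfies $(*)$, since each $\chi_m$ has slope at least $3$. Replacing $(\mu,n)$ by $(\mu+4,n+3-2j)$ lowers every $\chi_m$ by $3$. Applying Lemma 3.2 to the two cases above and smoothing gives the upper bound for all odd $\mu$. ∎

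## 4. Three curves parameterizable by lines

Here we treat $i=2$ and $\mu=4$. Given a flag curve and a parameter value $t$, put $\ell=p(t)$. The second sequence in (2), followed by evaluation at $t$, gives a map $\rho:H^0(N_j(2))\to U$.

**Proposition 4.1.** *Consider a general flag curve of type $(d,4)$ with $d\ge6$, and let $\delta=3(j+3)-2d$.*

(a) *For all $j\ge1$ we have $h^0(M_j(2))=j\delta_+/2$.*

(b) *Suppose $j\ge4$ and $\delta\in\{2,3\}$. Then $H^1(N_j(2))=0$. For suitable $t$ and $v$, the map $\rho$ is injective and $\iota_v$ has maximal rank on its image.*

### 4.1. The degeneration

Let $Q_1,Q_2,Q_3$ be the coordinate points, with ideals $\mathfrak m_1=\langle Y,Z\rangle$, $\mathfrak m_2=\langle X,Z\rangle$, $\mathfrak m_3=\langle X,Y\rangle$. Let $P=(1:1:1)$. Write the pencil of lines through $P$ as $A-tB$, with $B(Q_\alpha)\ne0$ for all $\alpha$, and let $l_\alpha=A-t_\alpha B$ be the line $PQ_\alpha$.

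Write $d=e_1+e_2+e_3$, with integers $e_\alpha\ge2$ differing by at most one. Let $C=(C_1,C_2,C_3)$, where $C_\alpha\in\mathfrak m_\alpha^{e_\alpha-1}$ has degree $e_\alpha$ and vanishes at $P$.

A general such $C_\alpha$ is irreducible and has $e_\alpha-1$ smooth, pairwise transversal branches at $Q_\alpha$. Its parameterization by the lines through $Q_\alpha$ is a flag curve of type $(e_\alpha,1)$ passing through $(P,l_\alpha)$. Attach these three curves, at the points $t_\alpha$, to the handle $t\mapsto(P,A-tB)$. A smoothing of this comb has type $(d,4)$.

**Lemma 4.2.** *Let $G$ be a moving curve of bidegree $(2,j)$, with coefficients in $\mathbb K[[\varepsilon]]$, that follows the smoothing. Then*
$$G\equiv\sum_\alpha C_\alpha h_\alpha\prod_{\beta\ne\alpha}(t-t_\beta)\pmod\varepsilon$$
*for forms $h_\alpha\in S_{j-e_\alpha}$ satisfying*
$$l_\gamma C_\beta h_\beta+l_\beta C_\gamma h_\gamma\in\mathfrak m_\alpha^{e_\alpha-2}\qquad\text{whenever }\{\alpha,\beta,\gamma\}=\{1,2,3\}. \tag{4}$$

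*Proof.* Let $G_0$ be the reduction of $G$. Restricting to the tails shows that $C_\alpha$ divides $G_0(t_\alpha)$. Lagrange interpolation then gives the expression for $G_0$.

The pullback to $\mathcal X$ of $\mathcal O(1)$ from the dual plane is $\mathcal O(4)$ minus the three exceptional curves. So, up to a scalar, the moving line $p$ of the smoothing reduces to $(A-tB)\prod_\beta(t-t_\beta)$.

Fix $\alpha$, and let $\widehat{\mathcal O}$ be the completed local ring of $\mathbb P^2_{\mathbb K[[\varepsilon]]}$ at $Q_\alpha$. By Hensel's lemma, $p=\Pi\,\Pi'$ in $\widehat{\mathcal O}[t]$, where $\Pi'(t_\alpha)$ is a unit and $\Pi$ is a monic quadratic with
$$\Pi\equiv(t-t_\alpha)(t-A/B)\pmod\varepsilon .$$
Write $G\equiv g_0+g_1t$ modulo $\Pi$.

Put $\tau=(t-t_\alpha)/\varepsilon$ and $r=e_\alpha-1$. The tail passes through $Q_\alpha$ at $r$ distinct finite values of $\tau$. At the $k$-th of these points, $\mathcal X$ embeds as a smooth germ $b_k=0$, with $b_k\in\widehat{\mathcal O}$. On this germ, $t_\alpha+\varepsilon\tau$ is a root of both $\Pi$ and $G$.

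By transversality, $\widehat{\mathcal O}/\langle b_k,b_l\rangle\cong\mathbb K[[\varepsilon]]$ for $k\ne l$. In this ring $g_0+g_1t$ has two distinct roots, so $g_1\in\langle b_k,b_l\rangle$. These prime ideals are distinct for distinct pairs, because otherwise $\Pi$ would have three roots in a domain.

In the factorial ring $\widehat{\mathcal O}/\langle b_1\rangle$, the element $g_1$ is thus divisible by $b_2\cdots b_r$. Write $g_1=b_1g'+g''b_2\cdots b_r$. Then $g'\in\langle b_k,b_l\rangle$ for $2\le k<l$, since $b_1$ is not in these primes. By induction, $g_1$ lies in the ideal generated by the products of $r-1$ of the $b_k$. So its reduction vanishes at $Q_\alpha$ to order at least $e_\alpha-2$.

That reduction is the divided difference of $G_0$ at $t_\alpha$ and $A/B$. Modulo $C_\alpha$ it equals $(l_\gamma C_\beta h_\beta+l_\beta C_\gamma h_\gamma)/B$, which proves (4). ∎

### 4.2. Proof of Proposition 4.1

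Let $\mathcal H(C)$ be the space of solutions of (4) in degree $j$. Let $\mathcal Z(C)$ be the space of solutions in which each $h_\alpha$ is instead a triple of forms with $h_\alpha\cdot\underline X=0$. Fix $t\ne t_1,t_2,t_3$, and let $\ell$ be the line $A=tB$. Define $\rho$ on $\mathcal Z(C)$ by restricting the sum in Lemma 4.2 to $\ell$ and dividing by $B$.

A subspace over $\mathbb K((\varepsilon))$ has a limit of the same dimension as $\varepsilon\to0$. By Lemma 4.2, the dimensions of $\mathcal H(C)$, $\mathcal Z(C)$, $\ker\rho$ and $\ker\iota_v\rho$ for general $C$ are therefore upper bounds for $h^0(M_j(2))$, $h^0(N_j(2))$ and the two corresponding kernels on the smoothing. Each of these four spaces is defined by linear equations depending polynomially on $C$. We may thus bound each of them by using any special $C$.

Take $C_\alpha=l_\alpha\varphi_\alpha$, with $\varphi_\alpha\in\mathfrak m_\alpha^{e_\alpha-2}$ of degree $e_\alpha-1$. Then (4) becomes
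$$\varphi_\beta h_\beta+\varphi_\gamma h_\gamma\in\mathfrak m_\alpha^{e_\alpha-2}, \tag{5}$$
and $\rho=\sum\varphi_\alpha h_\alpha|_\ell$ up to a nonzero scalar. For
$$(\varphi_1,\varphi_2,\varphi_3)=(Y^{e_1-1},Z^{e_2-1},X^{e_3-1}), \tag{6}$$
the conditions separate. They read $h_\alpha\in\mathfrak m_{\alpha+1}^{e_{\alpha+1}-2}$, with indices modulo $3$.

*Part (a).* Each sum $e_\alpha+e_{\alpha+1}$ is $\lfloor2d/3\rfloor$ or $\lceil2d/3\rceil$. If $\delta\le0$, these sums are at least $j+3$, and $\mathcal H=0$. If $\delta\ge0$, they are at most $j+3$, and
$$\dim\mathcal H=\sum_\alpha\left[\binom{j-e_\alpha+2}2-\binom{e_\alpha-1}2\right]=\frac{j\delta}2 .$$
By (1), this upper bound is also a lower bound.

*Choice of $v$.* Put $\theta_1=(Z,0,-X)$, $\theta_2=(-Y,X,0)$ and $\theta_3=(0,-Z,Y)$. On $\ell$, every relation among them is a multiple of $Y\theta_1+Z\theta_2+X\theta_3=0$. As $v$ varies, the quadrics $q_\alpha=\theta_\alpha\cdot v$ give all solutions of $Yq_1+Zq_2+Xq_3=0$ on $\ell$, because both spaces have dimension $5$. On $\ell$ we can write $X=y+z$, where $y,z$ are nonzero multiples of $Y,Z$. Choose $v$ so that
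$$Yq_1=y^3,\qquad Zq_2=z^3,\qquad Xq_3=-(y^3+z^3).$$

*Part (b) for $\delta=3$.* Here $j=2e-2$ with $e\ge3$, and every $e_\alpha$ equals $e$. With the choice (6), the elements of $\mathcal Z$ are given by $h_\alpha=g_\alpha\theta_\alpha$. The forms $g_1,g_2,g_3$ have degree $e-3$ in $(X,Z)$, $(X,Y)$, $(Y,Z)$ respectively, and we identify them with their restrictions to $\ell$. So $\dim\mathcal Z=3(e-2)=\chi(N_j(2))$, and $H^1$ vanishes.

If $\rho$ vanishes on this element, then $(Y^{e-1}g_1,Z^{e-1}g_2,X^{e-1}g_3)=h\cdot(Y,Z,X)$ on $\ell$ for a form $h$ of degree $2e-5$. As $(YZ)^{e-2}$ divides $h$, we get $h=0$. So $\rho$ is injective.

Put $m=e-2$ and $f=(y+z)^m(y^3+z^3)=\sum f_ky^kz^{m+3-k}$. After rescaling the $g_\alpha$, the map $\iota_v\rho$ sends them to
$$y^{m+3}g_1+z^{m+3}g_2+fg_3 .$$
The first two terms give exactly the monomials of degree $2m+2$ whose $y$-exponent is not $m$, $m+1$ or $m+2$. It remains to show that the $m\times3$ matrix with rows $(f_k,f_{k+1},f_{k+2})$, $1\le k\le m$, has maximal rank.

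For $m=1$ the row is $(1,0,1)$, and for $m=2$ the rows are $(2,1,1)$ and $(1,1,2)$. For $m=3$ and $m=4$, the first three rows have determinants $-8$ and $-21$.

For $m\ge5$, a relation among the columns gives a nonzero polynomial $a(y)$ of degree at most $2$ such that $a(y)f(y,1)$ has no terms of degrees $3,\dots,m+2$. This product then has at most six terms, and it vanishes at $y=-1$ to order at least $m+1\ge6$. A Vandermonde determinant shows that this is impossible.

*Part (b) for $\delta=2$.* Here $j=2e-3$ with $e\ge4$, and we take $(e_1,e_2,e_3)=(e-1,e,e)$. With the choice (6), the elements of $\mathcal Z$ are
$$h_1=g_1\theta_1,\quad h_2=0,\quad h_3=g_3\theta_3,\qquad g_1\in\mathbb K[X,Z]_{e-3},\quad g_3\in\mathbb K[Y,Z]_{e-4}.$$
After rescaling, $\iota_v\rho$ gives $y^eg_1+(y+z)^{e-2}(y^3+z^3)g_3$. If this is zero, then $y^e$ divides $g_3$, so $g_1=g_3=0$. Thus $\iota_v\rho$ is injective.

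It remains to find $C$ with $\dim\mathcal Z(C)\le\chi(N_j(2))=e-4$. Take
$$\varphi_1=\sum_{a=0}^{e-2}Y^aZ^{e-2-a},\qquad\varphi_2=Z^{e-1},\qquad\varphi_3=X^{e-1}+Y^{e-2}Z .$$
Conditions (5) for $\alpha=1,2$ give
$$h_3=g_3\theta_3,\qquad h_1=g_1\theta_1+H\theta_3,$$
with $g_1,g_3$ as before. Here $H\in S_{e-3}$ is the unique form with $\varphi_1H+\varphi_3g_3\in\mathfrak m_2^{e-2}$; it exists because $\varphi_1(Q_2)\ne0$. This leaves $2e-5$ parameters.

The condition for $\alpha=3$ says that $-Z^{e-1}h_2$ is the sum of the terms of $\varphi_1h_1$ divisible by $Z^{e-1}$. Since $h_1\cdot\underline X=0$, the remaining equation $h_2\cdot\underline X=0$ holds exactly when the coefficient of $Z^{e-2}$ in the third entry of $\varphi_1h_1$ vanishes. That entry is $\varphi_1(YH-Xg_1)$, and the coefficient lies in $\mathbb K[X,Y]_{e-2}$.

For $g_3=0$ and $g_1=X^aZ^{e-3-a}$, with $0\le a\le e-3$, the coefficient is $-X^{a+1}Y^{e-3-a}$. For $g_1=0$ and $g_3=Z^{e-4}$, we have $H=-Z^{e-3}$, and the coefficient is $-Y^{e-2}$. So the equation imposes $e-1$ independent conditions, and $\dim\mathcal Z=e-4$. ∎

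## 5. The Hilbert function of the Rees Algebra

Call $i$ *admissible* if $1\le i\le\mu-2$, or if $\mu$ is even and $i=\mu-1$. Set
$$j_i=\Big\lfloor\frac{2d}{i+1}\Big\rfloor-2,\qquad\delta_i=\delta(i,j_i).$$
Then $j_i$ is the least $j$ with $\delta(i,j)>0$, and $1\le\delta_i\le i+1$. Also $j_i\ge2$, because $i+1\le\mu\le d/2$.

**Theorem 5.1.** *Let $3\le\mu\le d/2$, and let $u$ be a general parameterization of degree $d$ and class $\mu$. Then $\mathcal K_{0,*}$ is generated by a form of degree $d$, and the following hold for $j\ge1$.*

(a) *If $i$ is admissible, then $\dim\mathcal K_{i,j}=\frac j2\big((i+1)(j+3)-2d\big)_+$.*

(b) *If $i\ge\mu-1$, then*
$$\dim\mathcal K_{i,j}=(i+1-\mu)\binom{j+1}2+\sum_{\substack{a,b\ge0\\a+b=j-1}}\big(i+1+\mu-d+a\lfloor\tfrac\mu2\rfloor+b\lceil\tfrac\mu2\rceil\big)_+ .$$

(c) *If $i$ is admissible, then $\lambda_{i,j}:S_1\otimes\mathcal K_{i,j}\to\mathcal K_{i,j+1}$ has maximal rank for $j\ge4$, and it is surjective for $j>j_i$.*

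Since $(I^j)_{jd+i}\cong(R_i\otimes S_j)/\mathcal K_{i,j}$, this also gives the Hilbert function of every power of $I$.

*Proof.* Part (b) is Lemma 2.1. Let $i$ be admissible. We first reduce (a) and (c) to the equalities
$$h^0(M_j(i))=\chi_+\ \text{ for }j=j_i-1,\ j_i,\qquad\quad h^0(N_{j_i}(i))=\chi_+\ \text{ if }j_i\ge4. \tag{7}$$

The vanishing of $\mathcal K_{i,j}$ passes to smaller $j$. The group $H^1(M_j(i))$ is the cokernel of $R_i\otimes S_j\to R_{i+jd}$. Its vanishing passes to larger $j$, because $I$ contains two coprime forms of degree $d$ and so $R_{i+jd}I_d=R_{i+(j+1)d}$. Thus (7) implies (a).

For $j\ge2$, the Koszul map $\bigwedge^2S_1\otimes M_{j-1}\to N_j$ is surjective, because the ideal of a point has a linear resolution. So for $j>j_i$ we get $H^1(N_j(i))=0$, and $\lambda_{i,j}$ is surjective. For $j<j_i$ its source is zero. For $j=j_i$ we have $\chi(N_j(i))=3\dim\mathcal K_{i,j}-\dim\mathcal K_{i,j+1}$. Thus (7) implies (c).

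By Corollary 2.3, it suffices to check each equality in (7) on one flag curve of type $(d,\mu')$ with $\mu'\le\mu$.

We will use the following observation. Suppose that a flag curve of type $(d'',2c)$ has $\mathcal E=\mathcal O(c)^2$, and put $\nu=c(j+3)-d''$. By (2), there is an exact sequence
$$0\to S_{j-1}\otimes\mathcal O(-1)\to M_j(2c-1)\to\mathcal O(\nu-1)^j\to0 . \tag{8}$$

*The case $i=2c-1$.* Take a general flag curve of type $(d,2c)$. Then (7) follows from (8), (2) and Proposition 3.3.

*The case $i=2c+2$.* Now $\mu\ge2c+4$. Choose an integer $\nu$, and put $d''=c(j+3)-\nu$ and $d'=d-d''$. Let $\Gamma'$ be a general flag curve of type $(d',4)$. Attach to it, at a general point, a flag curve $\Gamma''$ of type $(d'',2c)$ whose moving line is general among those with the prescribed value at the node. Such a curve exists if $d''\ge c$.

Let $L$ have degree $2$ on $\Gamma'$ and $2c$ on $\Gamma''$. For $\mathcal V=M_j$ or $N_j$ we have
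$$0\to\mathcal V|_{\Gamma''}(2c-1)\to\mathcal V\otimes L\to\mathcal V|_{\Gamma'}(2)\to0 . \tag{9}$$
Write $\delta=\delta(i,j)$. The number $\delta'=3(j+3)-2d'$ equals $\delta-2\nu$. All the choices below have $\nu\le c$ and $d'\ge6$.

If $j=j_i-1$, take $\nu=0$. By (8) and Proposition 4.1(a), neither end of (9) has sections for $\mathcal V=M_j$.

If $j=j_i$, then $1\le\delta\le2c+3$, so we can choose $0\le\nu\le c$ with $0\le\delta'\le3$. Then neither end of (9) has $H^1$ for $\mathcal V=M_j$.

Finally, suppose $j=j_i\ge4$, and choose $-1\le\nu\le c$ with $\delta'\in\{2,3\}$. Let $V\subset U$ be the image of $\rho$ at the node, as in Proposition 4.1(b). Restriction to the moving line of $\Gamma''$ gives a map
$$H^0(N_j\otimes L)\to H^0\big(\Gamma'',\mathcal G_j^V(4c-d'')\big).$$
It is injective. Indeed, a section in its kernel vanishes on $\Gamma'$, because $\rho$ is injective. On $\Gamma''$ it is then a section of the trivial bundle $H^0(\Omega(j))\otimes\mathcal O$ that vanishes at the node, so it is zero.

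Since $\dim V=\chi(N_j|_{\Gamma'}(2))$, sequences (2) and (9) give
$$\chi(N_j\otimes L)=\dim V+\chi\big(\mathcal G_j(4c-d''-1)\big)=\chi\big(\mathcal G_j^V(4c-d'')\big).$$
By Proposition 3.3 the sheaf $\mathcal G_j^V$ is balanced, so $h^0(N_j\otimes L)\le\chi_+$. In each of the three cases, smoothing proves the required equality in (7).

It remains to find the degree of the implicit equation. By (a) we have $\mathcal K_{1,d-3}=0$, so this degree is at least $d-2>d/2$. As it divides $d$, it equals $d$. ∎

## 6. Minimal generators

Let $\beta_{i,j}$ be the number of minimal generators of $\mathcal K$ of bidegree $(i,j)$, that is,
$$\beta_{i,j}=\dim\mathcal K_{i,j}/(R_1\mathcal K_{i-1,j}+S_1\mathcal K_{i,j-1}).$$

**Theorem 6.1.** *Let $u$ be a general parameterization of degree $d$ and class $\mu\ge3$. Assume that $d\ge\mu(\mu-1)$ if $\mu$ is even, and that $d\ge\mu^3$ if $\mu$ is odd. A minimal set of generators of $\mathcal K$ consists of:*

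(i) *the implicit equation, of bidegree $(0,d)$;*

(ii) *for each admissible $i$, generators of bidegrees $(i,j_i)$ and $(i,j_i+1)$, in numbers*
$$\beta_{i,j_i}=\frac{j_i\delta_i}2,\qquad\beta_{i,j_i+1}=\frac{\big((i+1)(j_i+1)-(2j_i-1)\delta_i\big)_+}2;$$

(iii) *if $\mu$ is odd, generators of bidegree $(\mu-1,j)$ for $1\le j<j_{\mu-2}$, in number*
$$\beta_{\mu-1,j}=\dim\mathcal K_{\mu-1,j}-3\dim\mathcal K_{\mu-1,j-1}+\kappa_\mu(j-1,\,2\mu-1-d),$$
*where the terms are given by Theorem 5.1(b) and (3);*

(iv) *the moving line $p$, and one generator of bidegree*
$$\big(d-\mu-a\lfloor\tfrac\mu2\rfloor-b\lceil\tfrac\mu2\rceil,\ a+b+1\big)$$
*for each pair $a,b\ge0$ for which the first entry is at least $\mu$.*

*For arbitrary $3\le\mu\le d/2$, item (ii) still gives all the minimal generators of admissible $T$-degree $i$ whenever $d\ge(i+1)\max(i,3)$.*

Item (iv) is Madsen's result [Mad]. We include its short proof.

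### 6.1. Admissible and large $T$-degrees

Let $i$ be admissible with $d\ge(i+1)\max(i,3)$. This inequality holds for every admissible $i$ under the hypotheses on $d$ in the theorem. It gives $j_i\ge4$.

We also have $\mathcal K_{i-1,j_i+1}=0$. For $i=1$ this holds because $j_1+1=d-1$. For $i\ge2$ it follows from Theorem 5.1(a), since
$$\delta(i-1,j_i+1)\le2i-\frac{2d}{i+1}\le0 .$$
So $\beta_{i,j_i}=\dim\mathcal K_{i,j_i}$ and $\beta_{i,j_i+1}=\dim\operatorname{coker}\lambda_{i,j_i}$. Theorem 5.1 and (1) give the values in (ii), and show that there are no other generators of $T$-degree $i$.

Now let $i\ge\mu$. The moving line $p$ is a minimal generator. Modulo $p$, use Lemma 2.1 and split $\operatorname{Sym}^{j-1}\mathcal E\,(i+\mu-d)$ into line bundles indexed by monomials. The multiples of $\mathcal K_{i-1,j}$ give all sections of the summands of positive degree. The multiples of $\mathcal K_{i,j-1}$ also lie in those summands, because both summands of $\mathcal E$ have positive degree. There is therefore one generator for each summand of degree zero, which is (iv).

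This proves Theorem 6.1 for even $\mu$.

### 6.2. $T$-degree $\mu-1$ for odd $\mu$

Let $\mu=2c+1$ and $n=2\mu-1-d$. If $j<j_{\mu-2}$, then $\mathcal K_{\mu-2,j}=0$, so $\beta_{\mu-1,j}=\dim\operatorname{coker}\lambda_{\mu-1,j-1}$. Lemma 2.1 and Proposition 3.4 give (iii).

If $d\ge\mu^3$, then $j_{\mu-2}=\lfloor d/c\rfloor-2\ge4c^2$. So the next lemma finishes the proof of Theorem 6.1.

**Lemma 6.2.** *If $\nu=c(j+3)-d\ge1$ and $j\ge4c^2$, then $\beta_{\mu-1,j}=0$.*

*Proof.* Put $m=2c-1$, and let $w:\mathcal O(c+1)\to\mathcal E$ be as before. Let $\mathcal W\subset\operatorname{Sym}^{j-1}\mathcal E$ be the subbundle of multiples of $w^m$, and let $\mathcal Q$ be the quotient. Then
$$\mathcal Q(n-1)=\bigoplus_{a=0}^{m-1}\mathcal O(\nu+a),$$
so $R_1H^0(\mathcal Q(n-1))=H^0(\mathcal Q(n))$. As $\mathcal K_{\mu-1,j}=H^0(\operatorname{Sym}^{j-1}\mathcal E\,(n))$, it suffices to prove two claims:

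1. $H^0(\mathcal W(n))\subset S_1\mathcal K_{\mu-1,j-1}$;
2. the map $\mathcal K_{\mu-2,j}\to H^0(\mathcal Q(n-1))$ induced by (2) is surjective.

*Claim 1.* After dividing by $w^m$, it is enough to show that $H^1(\mathcal G_{j-2c}(n+m(c+1)))=0$. For this bundle the numbers in (3) satisfy
$$\chi_2=3(\nu+j-1-2c)>0,\qquad\chi_k-\chi_{k-1}=2(\nu+j+1-k)-3c>0\quad(3\le k\le j-2c).$$
By Proposition 3.4, $h^0=\chi_{j-2c}=\chi$, as required.

*Claim 2.* Let $W$ be the variety of triples $(x,s,\ell)$ with $x,s\in\ell$. Let $\mathcal J$ be the quotient of $M_j$ on $W$ whose fiber consists of the forms of degree $j$ on $\ell$ vanishing at $x$, modulo those vanishing on the divisor $x+ms$. When $s(t)$ is the zero of $w$, the pullback of $\mathcal J$ is $\mathcal Q(\mu-d)$. We check the claim on a comb in $W$.

Take general triples $F(t),F'(t)$ of degree $c$. The map
$$\pi:\mathbb P^1\times\mathbb P^1\to\mathbb P^2,\qquad(\xi,t)\mapsto\xi F(t)+F'(t),$$
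is finite of degree $2c$. Let $P$ be a general point, with preimages $(\xi_k,t_k)$ for $1\le k\le 2c$. Let $(\tilde\xi_k,\tilde t_k)$ be the corresponding inverses of $\pi$ over the completed local ring at $P$, whose maximal ideal we call $\mathfrak m$. The $t_k$ are distinct, since $\pi$ is injective for fixed $t$.

The $\xi_k$ are distinct too, because for general $\xi$ the map $t\mapsto\pi(\xi,t)$ is birational onto its image. Moreover, no other value of $\xi$ gives the same image. Indeed, the reparameterizations of a triple form a threefold in $\mathbb P^{3c+2}$, and a general line through one of its points does not meet it again. So the functions $\tilde\xi_k$ have different level curves. As $P$ is general, their differentials at $P$ are pairwise independent.

On the handle, let $\ell(t)=\pi(\mathbb P^1\times\{t\})$ and $s(t)=\pi(\xi_1,t)$. Let $x(t)$ be given by a curve $\gamma=0$ of bidegree $(1,d-c)$ that passes through $(\xi_1,t_1)$ and through no other preimage of $P$. At $t_1$ attach a tail on which $x=s=P$ and $\ell$ runs through the pencil of lines through $P$.

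The relative tangent bundle of $W$ over the dual plane is a sum of two line bundles. Their degrees on the handle and tail are $(2d-2c,-1)$ and $(0,-1)$. Neither has $H^1$, so Lemma 2.2 applies. The smoothing has type $(d,\mu)$, and $s$ has degree $c$ on it. Hence its bundle $\mathcal E$ is balanced, and $s$ is the zero of $w$.

Let $L$ have degree $\mu-2$ on the handle and $0$ on the tail. The sections on the comb are as follows.

- By (8), the sections of $M_j\otimes L$ correspond to the moving curves $G$ of bidegree $(2c-1,j)$ that pull back to $\gamma D$. Here $D$ is an arbitrary form of bidegree $(j-1,\nu-1)$ in $(\xi,t)$.
- On the handle, $\mathcal J\otimes L$ is $\mathcal O(\nu-1)^m$, and $G$ maps to $D$ modulo $(\xi-\xi_1)^m$.
- On the tail, $\mathcal J\otimes L$ is $\bigoplus_{a=1}^m\mathcal O(a)$. Its space of sections is $\mathfrak m/\mathfrak m^{m+1}$, and $G$ maps to the class of $G(t_1,\underline X)$.

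Neither bundle has $H^1$ on the comb. By base change, it suffices to show that the map on sections is surjective there.

All sections of $\mathcal J\otimes L$ on the handle are attained. The sections on the comb that vanish on the handle are the multiples of $l$ in $\mathfrak m/\mathfrak m^{m+1}$, where $l$ is the equation of $\ell(t_1)$. To attain these, use Lagrange interpolation:
$$G(t_1,\underline X)=\sum_kG(\tilde t_k,\underline X)\prod_{k'\ne k}\frac{t_1-\tilde t_{k'}}{\tilde t_k-\tilde t_{k'}} .$$
For $k\ge2$, the $k$-th term is a unit times $l\cdot D(\tilde\xi_k,\tilde t_k)$. The first term lies in $\mathfrak m\cdot D(\tilde\xi_1,\tilde t_1)$.

Fix $k\ge2$ and $0\le a<m$. Take $D=h(\xi)g(t)$, where $g(t_k)\ne0$, where $h$ vanishes to order exactly $a$ at $\xi_k$, and where $h$ vanishes to order at least $m$ at every other $\xi_{k'}$. This is possible because $j\ge2cm$. The resulting section vanishes on the handle. On the tail it is a unit times $l\,(\tilde\xi_k-\xi_k)^a$.

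There are $m$ choices of $k$, and the $a$-th powers of $m$ pairwise independent linear forms in two variables span all forms of degree $a<m$. So these sections span the multiples of $l$ modulo $\mathfrak m^{m+1}$. ∎

### 6.3. Examples

We write multiplicities of bidegrees as exponents.

**Example 6.3.** For $d=17$ and $\mu=4$ there are $50$ minimal generators:
$$(0,17),\ (1,15)^{15},\ (2,9)^9,\ (3,6)^6,\ (3,7)^3,\ (4,1),\ (5,5)^5,\ (7,4)^4,\ (9,3)^3,\ (11,2)^2,\ (13,1).$$

**Example 6.4.** For $d=27$ and $\mu=3$ there are $173$ minimal generators. Item (iv) gives $133$ of them, and the others are
$$(0,27),\ (1,25)^{25},\ (2,12),\ (2,13)^3,\ (2,14),\ (2,15),\ \dots,\ (2,23).$$
The long string in $T$-degree $2$ is the effect of the odd class.

## 7. Conclusions and Open Problems

For the general curve of every class $\mu\ge3$, we have found the Hilbert function of the Rees Algebra in all degrees, and the bidegrees of all minimal generators once $d$ is large compared with $\mu$. The following questions are not settled here.

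- If $d<(i+1)\max(i,3)$, Theorem 5.1 still confines the generators of admissible $T$-degree $i$ to the bidegrees $(i,j_i)$ and $(i,j_i+1)$. Counting them in all cases requires the relative position of $R_1\mathcal K_{i-1,j_i+1}$ and $S_1\mathcal K_{i,j_i}$. Is their sum always as large as possible?
- For odd $\mu$, what is the least $d$ for which the conclusion of Lemma 6.2 holds for all $j\ge j_{\mu-2}$?
- What happens for a general curve whose bundle $\mathcal E$ has a prescribed unbalanced splitting, as in [CCD]?
- We used characteristic zero in Proposition 4.1(b) and in Lemma 6.2. Do the generator counts change in positive characteristic?
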